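\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\tr}{tr}

\title[Hopf hypersurfaces of the complex hyperbolic quadric]
{A short classification of Hopf hypersurfaces of the complex hyperbolic quadric
with constant principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorems of Li, Tamaru and Yao on
Hopf hypersurfaces of the complex hyperbolic quadric $Q^{m*}$ ($m\geq3$) with at
most four distinct constant principal curvatures. The proof does not use the
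bound on the number of principal curvatures, and it yields the complete
classification. Every Hopf hypersurface of $Q^{m*}$ with constant principal
curvatures is an open part of one of the known homogeneous examples.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

The complex hyperbolic quadric $Q^{m*}=SO^o_{2,m}/(SO_2\times SO_m)$, $m\geq3$,
is a Hermitian symmetric space of noncompact type and rank two. Its curvature is
described by the K\"ahler structure $J$ and a circle bundle $\fA$ of almost
product structures which anticommute with $J$.

Let $M$ be a connected real hypersurface of a K\"ahler manifold, with unit normal
vector field $N$ and shape operator $S$. It is a \emph{Hopf hypersurface} if the
\emph{Reeb vector field} $\xi=-JN$ satisfies $S\xi=\alpha\xi$ for some function
$\alpha$, the \emph{Reeb function}. Kimura \cite{K} and Berndt \cite{B89} proved
that in $\mathbb{C}P^m$ and $\mathbb{C}H^m$, respectively, Hopf hypersurfaces
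with constant principal curvatures are open parts of homogeneous ones.

In $Q^{m*}$, three groups of examples are known: the contact hypersurfaces of
Berndt--Suh \cite{BS15} (see also Klein--Suh \cite{KS}), the hypersurfaces with
isometric Reeb flow of Suh \cite{Suh}, and the foliated hypersurfaces $M_\alpha$,
$\alpha\geq0$, of Berndt \cite{B23}. Li--Tamaru--Yao \cite{LTY} raised the
following question.

\vskip2mm
\noindent{\bf Problem.} Which Hopf hypersurfaces of $Q^{m*}$ ($m\geq3$) have
constant principal curvatures?
\vskip2mm

Their main results \cite[Theorems 1.1--1.3]{LTY} answer it when there are at most
two distinct principal curvatures. When there are three or four, they show that
$M$ either belongs to the first two groups or has the same principal curvatures
and multiplicities as some $M_\alpha$. Their proof, the only earlier one we know,
examines the possible spectra one by one. It uses Cartan-type formulas, the
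austerity of focal submanifolds (Ge--Tang \cite{GT}), and two earlier
classification theorems.

It turns out to be easier to put no bound on the number of principal curvatures.

\begin{theorem}\label{thm:1.1}
A connected oriented real hypersurface of $Q^{m*}$ ($m\geq3$) is a Hopf
hypersurface with constant principal curvatures if and only if it is
holomorphically congruent to an open part of one of the following:
\begin{enumerate}
\item[(1)] a horosphere whose center at infinity is $\fA$-principal;
\item[(2)] a tube around the totally geodesic $Q^{m-1*}$;
\item[(3)] a tube around the totally geodesic real form $\mathbb{R}H^m$;
\item[(4)] a horosphere whose center at infinity is $\fA$-isotropic;
\item[(5)] a tube around the totally geodesic $\mathbb{C}H^k$, where $m=2k$;
\item[(6)] one of Berndt's hypersurfaces $M_\alpha$, $0\leq\alpha<\infty$.
\end{enumerate}
\end{theorem}

Counting principal curvatures in this list gives the next statement, which
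contains Theorems 1.1--1.3 of \cite{LTY}.

\begin{theorem}\label{thm:1.2}
Let $M$ be a Hopf hypersurface of $Q^{m*}$ ($m\geq3$) with $\gamma$ distinct
constant principal curvatures, oriented so that $\alpha\geq0$. Then
$\gamma\in\{2,3,4\}$, and the following hold up to congruence.
\begin{enumerate}
\item[(a)] If $\gamma=2$, then $M$ is an open part of {\rm(1)}.
\item[(b)] If $\gamma=3$, then $M$ is an open part of {\rm(2)}, {\rm(3)},
{\rm(4)}, $M_0$ or $M_1$. In the last two cases the principal curvatures are
$0,1,-1$, with multiplicities $3,m-2,m-2$ and $2,m-1,m-2$, respectively.
\item[(c)] If $\gamma=4$, then $M$ is an open part of {\rm(5)} or of $M_\alpha$
with $\alpha\notin\{0,1\}$. In the latter case the principal curvatures are
$\alpha,0,1,-1$, with multiplicities $1,2,m-2,m-2$.
\end{enumerate}
\end{theorem}

The difficulty lies in the case of an $\fA$-isotropic normal. There we ask only
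whether $-1$ is an eigenvalue of $S$ on the maximal $\fA$-invariant subbundle
$\cQ$ of $TM$. The Codazzi equation contains a Riccati equation $S'=SAS-A$ on
$\cQ$, in the direction $AN$, for each $A\in\fA$. If $-1$ is not an eigenvalue,
the Cayley transform $T$ of $S$ makes this equation linear, and differentiating
the constant $\tr T^2$ twice gives $SJ=JS$ on $\cQ$. If $-1$ is an eigenvalue,
we use Cartan's formula at $\lambda=-1$. All its coefficients
$(\lambda\mu-1)/(\lambda-\mu)$ then equal $1$, so it becomes a dimension count,
and it forces $S$ to agree on $\cQ$ with an element of $\fA$. In every case the
Frobenius theorem then identifies $M$.

\begin{remark}
We quote only the basic structure of $Q^{m*}$ (Subsection \ref{sect:2.1}) and the
properties of the examples (Section \ref{sect:3}). No classification theorem and
no result on parallel hypersurfaces or focal submanifolds is used.
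\end{remark}

\begin{remark}
Several ingredients are known, and we reprove them. For Lemmas
\ref{lem:normal}--\ref{lem:principal}, see \cite[Section 4]{KS},
\cite[Section 2.2]{LTY} and the references there. Lemma \ref{lem:cartan} is
\cite[Lemma 4.7]{LTY}. Our proof of it is a condensed form of theirs, whose
method goes back to Cartan \cite{C} and Berndt \cite{B89}. The diagonal blocks of
the Riccati equation appear in \cite[Lemma 4.5(3)]{LTY}, and Riccati equations
along nullity directions are a classical tool \cite{F}. Lemma \ref{lem:cong} is
an instance of the usual uniqueness argument by moving frames \cite{G}. The new
steps are Case-ii and Case-iii of Subsection \ref{sect:5.1}.
\end{remark}

Section \ref{sect:2} fixes the notation and proves the basic identities, and
Section \ref{sect:3} lists the examples. Section \ref{sect:4} contains the
Riccati equation, Cartan's formula and a congruence lemma. The two theorems are
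proved in Section \ref{sect:5}.

\section{Preliminaries}\label{sect:2}

\subsection{The complex hyperbolic quadric}\label{sect:2.1}~

The facts in this subsection can be found in \cite[Section 3]{B23} and
\cite[Section 2]{KS}. We scale the metric $g$ so that the minimum of the
sectional curvature is $-4$, and write $\bar\nabla$ for its Levi-Civita
connection. Each $A\in\fA$ is a symmetric involution with $AJ=-JA$, and the fiber
of $\fA$ through $A$ is $\{\cos t\,A+\sin t\,JA\}$. A local section $A$ satisfies
\begin{equation}\label{eq:dA}
\bar\nabla_ZA=q(Z)JA
\end{equation}
for some one-form $q$. With $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$, the curvature
tensor is
\begin{equation}\label{eq:R}
\bar R(X,Y)=2g(JX,Y)J-\sum_F FX\wedge FY .
\end{equation}
Here $A\in\fA$ is arbitrary. Unless otherwise indicated, $F$ always runs over
$I,J,A,JA$.

We call $A$ \emph{adapted} to a unit vector $X$ if $g(JAX,X)=0$ and
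$g(AX,X)\geq0$. Such an $A$ is obtained by rotating in the fiber. The vector $X$
is \emph{$\fA$-principal} if $AX=X$ for some $A$, and \emph{$\fA$-isotropic} if
$g(AX,X)=0$ for all $A$. In the latter case $X,JX,AX,JAX$ are orthonormal for
every $A$, and
\begin{equation}\label{eq:split}
X=\tfrac{1}{\sqrt2}(u+Ju'),\qquad u=\tfrac1{\sqrt2}(X+AX),\quad
u'=-\tfrac1{\sqrt2}J(X-AX),
\end{equation}
where $u,u'$ are orthonormal and fixed by $A$.

Let $G$ be the group of holomorphic isometries generated by $SO^o_{2,m}$ and
$O_m$. It preserves $\fA$. The tangent space at the base point is $\mathbb{C}^m$,
on which $SO_2\times O_m$ acts by unit scalars and real orthogonal matrices, and
$\fA$ consists there of the maps $z\mapsto e^{it}\bar z$. Hence $G$ is transitive
on the \emph{real frames} $(p,A,u_1,\dots,u_m)$, where $A\in\fA_p$ and the $u_i$
are orthonormal vectors fixed by $A$.

\subsection{Hopf hypersurfaces of the complex hyperbolic quadric}\label{sect:2.2}~

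From now on, $M$ is a connected oriented Hopf hypersurface of $Q^{m*}$ ($m\geq3$)
with constant principal curvatures. Then $\alpha$ is constant, and we choose $N$
so that $\alpha\geq0$. We have $\bar\nabla_ZN=-SZ$ and $\bar\nabla_Z\xi=JSZ$. For
the induced connection $\nabla$, the Codazzi equation reads
\begin{equation}\label{eq:codazzi}
(\nabla_ZS)X=(\nabla_XS)Z+\bar R(X,Z)N .
\end{equation}

\begin{lemma}\label{lem:normal}
The normal $N$ is $\fA$-principal everywhere or $\fA$-isotropic everywhere. In
the second case, $SAN=0$ for all $A\in\fA$.
\end{lemma}

\begin{proof}
The vector $(\nabla_ZS)\xi=(\alpha I-S)\nabla_Z\xi$ is orthogonal to $\xi$ and
vanishes for $Z=\xi$. Let $A$ be adapted to $N$ at a point, and let
$X\perp N,\xi$. By \eqref{eq:codazzi} and \eqref{eq:R},
\[
0=g(\bar R(X,\xi)N,\xi)=-2g(AN,N)\,g(AN,X).
\]
Since $AN\perp\xi$, either $g(AN,N)=0$ and $N$ is $\fA$-isotropic, or $AN=N$.
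The two alternatives define disjoint closed subsets of $M$, so one of them holds
everywhere. In the isotropic case, differentiating $g(AN,N)=0$ with
\eqref{eq:dA} gives $g(AN,SZ)=0$ for all $Z$.
\end{proof}

It follows that $\cQ=\{N,JN,AN,JAN\}^\perp$ is a subbundle of $TM$ invariant
under $J$, $\fA$ and $S$. Its rank is $2m-2$ in the principal case and $2m-4$ in
the isotropic case. Let $\pi$ be the orthogonal projection onto $\cQ$, and let
$D=\pi\bar\nabla$ be the induced metric connection on $\cQ$. By \eqref{eq:dA},
\begin{equation}\label{eq:FN}
D_ZA=q(Z)JA,\qquad \pi\bar\nabla_X(FN)=-FSX\qquad (Z\in TM,\ X\in\cQ).
\end{equation}
By \eqref{eq:R}, the projection of \eqref{eq:codazzi} to $\cQ$ is
\begin{equation}\label{eq:DS}
(D_ZS)X=\pi(\nabla_XS)Z-\sum_Fg(FZ,N)FX\qquad(Z\in TM,\ X\in\cQ).
\end{equation}

\begin{lemma}\label{lem:hopf}
On $\cQ$ we have
\begin{equation}\label{eq:hopf}
\alpha(JS+SJ)=2(SJS+J).
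\end{equation}
\end{lemma}

\begin{proof}
For $Z=\xi$, equation \eqref{eq:DS} becomes
\begin{equation}\label{eq:Dxi}
D_\xi S=(\alpha I-S)JS-J-g(A\xi,N)A-g(JA\xi,N)JA .
\end{equation}
The operators $D_\xi S$, $A$ and $JA$ are symmetric, so the skew-symmetric part
of this equation is \eqref{eq:hopf}.
\end{proof}

\begin{lemma}\label{lem:principal}
If $N$ is $\fA$-principal and $A$ is the section with $AN=N$, then $\alpha>0$ and
$S=(I+A)/\alpha$ on $\cQ$.
\end{lemma}

\begin{proof}
By \eqref{eq:FN} and $AN=N$, we have $AS=S$ on $\cQ$, and hence $SA=S$ by
transposition. So $SX=0$ whenever $X\in\cQ$ and $AX=-X$. For such $X$,
\eqref{eq:hopf} gives $\alpha SJX=2JX$, and the vectors $JX$ fill the
$(+1)$-eigenspace of $A$ in $\cQ$.
\end{proof}

\section{Homogeneous examples of Hopf hypersurfaces}\label{sect:3}

We recall the hypersurfaces of Theorem \ref{thm:1.1}. Each is a connected,
properly embedded, homogeneous Hopf hypersurface. When two of the listed
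principal curvatures coincide, their multiplicities are added.

\begin{example}[{\cite[Theorems 7.4.4, 7.5.1, 7.5.3]{BS22}}]\label{ex:1}
The horosphere (1) and the tubes (2) and (3) of radius $r>0$ have
$\fA$-principal normal, and $\alpha$ equals $\sqrt2$, $\sqrt2\coth(\sqrt2r)$ and
$\sqrt2\tanh(\sqrt2r)$, respectively. Thus every $\alpha>0$ occurs. The principal
curvatures are $\alpha,0,2/\alpha$, with multiplicities $1,m-1,m-1$.
\end{example}

\begin{example}[{\cite[Theorems 7.4.2, 7.5.5]{BS22}}]\label{ex:2}
The hypersurfaces (4) and (5) have $\fA$-isotropic normal. The horosphere (4) has
principal curvatures $\alpha=2$, $0$, $1$, with multiplicities $1,2,2m-4$. For
even $m$, the tube (5) of radius $r>0$ has principal curvatures
$\alpha=2\coth(2r)$, $0$, $\tanh r$, $\coth r$, with multiplicities
$1,2,m-2,m-2$.
\end{example}

\begin{example}[{\cite[Theorems 5.2, 6.1, 7.1, 8.1]{B23}}]\label{ex:3}
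For $\alpha\geq0$, the hypersurface $M_\alpha$ is the canonical extension of a
complete curve of constant geodesic curvature $\alpha$ in the boundary component
$\mathbb{C}H^1(-4)$ of $Q^{m*}$. It has $\fA$-isotropic normal and Reeb function
$\alpha$. Its principal curvatures are $\alpha,0,1,-1$, with multiplicities
$1,2,m-2,m-2$.
\end{example}

\section{A Riccati equation, Cartan's formula and congruence}\label{sect:4}

In the first two subsections, $N$ is $\fA$-isotropic. The eigenvalues of $S$ on
$\cQ$ are constant. We denote their set by $\sigma(\cQ)$ and the eigenbundles by
$V_\lambda\subset\cQ$.

\subsection{The derivative of the shape operator}\label{sect:4.1}~

\begin{lemma}\label{lem:DS}
On $\cQ$, for every $A\in\fA$,
\begin{equation}\label{eq:riccati}
D_{AN}S=SAS-A,\qquad D_\xi S=\tfrac\alpha2(JS-SJ).
\end{equation}
The form $h(X,Y,Z)=g((D_XS)Y,Z)$ on $\cQ$ is totally symmetric, and it vanishes
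when two of its arguments lie in the same $V_\lambda$.
\end{lemma}

\begin{proof}
Since $SAN=0$, \eqref{eq:FN} gives
$\pi(\nabla_XS)AN=-S\pi\bar\nabla_X(AN)=SASX$. So the first equation is
\eqref{eq:DS} with $Z=AN$. The second is the symmetric part of \eqref{eq:Dxi},
whose last two terms now vanish. For $Z\in\cQ$, \eqref{eq:DS} says that
$(D_ZS)X=(D_XS)Z$, so $h$ is totally symmetric. Finally, sections $X$ of
$V_\lambda$ and $Y$ of $V_\mu$ satisfy
\begin{equation}\label{eq:eig}
(D_ZS)X=(\lambda I-S)D_ZX,\qquad g((D_ZS)X,Y)=(\lambda-\mu)g(D_ZX,Y)
\end{equation}
for all $Z\in TM$. Taking $\mu=\lambda$ gives the last claim.
\end{proof}

\subsection{Cartan's formula}\label{sect:4.2}~

For unit vectors $X,Y\in\cQ$ and any $A\in\fA$, put
\[
w(X,Y)=1+2g(JX,Y)^2+\sum_{F=A,JA}\big(g(FX,X)g(FY,Y)-2g(FX,Y)^2\big).
\]

\begin{lemma}[cf. {\cite[Lemma 4.7]{LTY}}]\label{lem:cartan}
Let $X\in V_\lambda$ be a unit vector, and let $\{e_i\}$ be an orthonormal basis
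of $\cQ\ominus V_\lambda$ with $Se_i=\mu_ie_i$. Then
\begin{equation}\label{eq:cartan}
\sum_i\frac{\lambda\mu_i-1}{\lambda-\mu_i}\,w(X,e_i)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $X$ and the $e_i$ to local orthonormal eigenvector fields. Fix $i$, and
write $Y=e_i$, $\mu=\mu_i$ and $c=g(JX,Y)$. We compute $K=g(R^D(X,Y)Y,X)$ in two
ways, where $R^D$ is the curvature of $D$. By \eqref{eq:FN}, sections $U,U'$ of
$\cQ$ satisfy
\begin{equation}\label{eq:second}
\bar\nabla_UU'=D_UU'+\sum_Fg(FSU,U')FN .
\end{equation}
So the Gauss equation of the subbundle $\cQ$ is
$R^D(X,Y)=\bar R(X,Y)+\sum_FFSX\wedge FSY$, and \eqref{eq:R} gives
\begin{equation}\label{eq:K}
K=(\lambda\mu-1)\Big(1+c^2+\sum_{F=A,JA}\big(g(FX,X)g(FY,Y)-g(FX,Y)^2\big)\Big)-2c^2 .
\end{equation}

On the other hand, Lemma \ref{lem:DS} and \eqref{eq:eig} show that
$D_XX\in V_\lambda$, $D_YY\in V_\mu$, $D_XY\perp V_\lambda$ and
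$D_YX\perp V_\mu$. The definition of $R^D$ therefore gives
\[
K=g(D_XY,D_YX)+g(D_{[X,Y]}X,Y).
\]
By \eqref{eq:second}, $[X,Y]=U+W$, where
\[
U=D_XY-D_YX,\qquad
W=-(\lambda+\mu)c\,\xi+(\lambda-\mu)\sum_{F=A,JA}g(FX,Y)FN .
\]
By \eqref{eq:eig} and the symmetry of $h$,
\[
(\lambda-\mu)g(D_UX,Y)=h(U,X,Y)
=g((\lambda I-S)D_YX,D_XY)-g((\mu I-S)D_XY,D_YX),
\]
that is, $g(D_UX,Y)=g(D_XY,D_YX)$. By \eqref{eq:eig} and \eqref{eq:riccati},
\[
g(D_WX,Y)=-\tfrac\alpha2(\lambda+\mu)c^2+(\lambda\mu-1)\sum_{F=A,JA}g(FX,Y)^2,
\]
and $\frac\alpha2(\lambda+\mu)c=(\lambda\mu+1)c$ by \eqref{eq:hopf}. Comparison
with \eqref{eq:K} yields
\[
(\lambda\mu_i-1)\,w(X,e_i)=2g(D_Xe_i,D_{e_i}X)
=2\sum_{j:\,\mu_j\neq\mu_i}\frac{h(X,e_i,e_j)^2}{(\mu_i-\mu_j)(\lambda-\mu_j)},
\]
where the last step uses \eqref{eq:eig} again. Divide by $\lambda-\mu_i$ and sum
over $i$. The terms on the right are then skew-symmetric in $i$ and $j$, so they
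cancel.
\end{proof}

\subsection{A congruence lemma}\label{sect:4.3}~

Now $N$ may be of either kind. Let $\Sigma=S\pi$, regarded as an endomorphism of
$TQ^{m*}$ along $M$. We call $p\mapsto(N_p,\Sigma_p)$ the \emph{lift} of $M$ to
the bundle $TQ^{m*}\oplus\operatorname{End}(TQ^{m*})$, on which $G$ acts
properly.

\begin{lemma}\label{lem:cong}
Let $M,M'$ be connected Hopf hypersurfaces with constant principal curvatures and
the same $\alpha$, whose lifts lie in a single $G$-orbit $\mathcal O$. If the
normals are $\fA$-isotropic, assume that $\sigma(\cQ)$ has at most two elements.
If $M'$ is properly embedded, then some element of $G$ maps $M$ onto an open part
of $M'$.
\end{lemma}

\begin{proof}
The tangent space of a lift consists of the vectors
$(Z,\bar\nabla_ZN,\bar\nabla_Z\Sigma)$ with $Z\perp N$. We claim that it is
determined by $\alpha$ and the point $(N,\Sigma)$. By Lemma \ref{lem:normal},
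these data determine $S$, and so $\bar\nabla N=-S$. Hence they determine the
derivative of any tensor that is a given smooth function of $N$. In the principal
case, $\Sigma$ is such a tensor by Lemma \ref{lem:principal}. In the isotropic
case $\pi$ is such a tensor, and $\Sigma=\pi\Sigma\pi$ gives
\[
\bar\nabla_Z\Sigma=(\bar\nabla_Z\pi)\Sigma+(D_ZS)\pi+\Sigma\,\bar\nabla_Z\pi .
\]
For $Z\in\cQ$ we have $D_ZS=0$ by Lemma \ref{lem:DS}, because there are at most
two eigenbundles. For $Z=\xi,AN,JAN$, the operator $D_ZS$ is given by
\eqref{eq:riccati}. This proves the claim.

Thus the tangent spaces of the lifts of all $G$-translates of $M$ and $M'$ form a
well-defined distribution on $\mathcal O$. It is $G$-invariant, hence smooth, and
it has an integral manifold through every point. By the Frobenius theorem it
defines a foliation, and each lift is open in a leaf. As $M'$ is properly
embedded, its lift is also closed, so it is a whole leaf. Move $M$ by an element
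of $G$ so that its lift meets this leaf. Then its lift lies in the leaf, and $M$
is an open part of $M'$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1.1} and \ref{thm:1.2}}\label{sect:5}

\subsection{The proof of Theorem \ref{thm:1.1}}\label{sect:5.1}~

The hypersurfaces (1)--(6) are Hopf with constant principal curvatures by Section
\ref{sect:3}. For the converse, Lemma \ref{lem:normal} leaves three cases.

\smallskip
{\bf Case-i}: $N$ is $\fA$-principal.

{\bf Case-ii}: $N$ is $\fA$-isotropic and $-1\notin\sigma(\cQ)$.

{\bf Case-iii}: $N$ is $\fA$-isotropic and $-1\in\sigma(\cQ)$.

\smallskip
In each case we find, at every point, a real frame in which $(N,\Sigma)$ has a
normal form depending only on $\alpha$.

\medskip
In {\bf Case-i}, take a real frame with $u_1=N$. Lemma \ref{lem:principal} gives
$\alpha>0$ and the normal form $S=(I+A)/\alpha$ on $\cQ$.

\medskip
In {\bf Case-ii}, consider the symmetric endomorphism
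\[
T=(S-I)(S+I)^{-1}=I-2(S+I)^{-1}
\]
of $\cQ$. Let $A$ be any local section of $\fA$, and let a prime denote
differentiation along $AN$ with respect to $D$. By \eqref{eq:riccati},
$2S'=(S+I)A(S-I)+(S-I)A(S+I)$, so
\[
T'=2(S+I)^{-1}S'(S+I)^{-1}=AT+TA .
\]
Since $\tr T^2$ is constant, $0=(\tr T^2)'=4\tr(AT^2)$. This holds for every
local section, in particular for $JA$. Differentiating once more, we obtain
\[
0=(\tr AT^2)'=q(AN)\tr(JAT^2)+\tr\big((AT+TA)T'\big)=|T'|^2 .
\]
Hence $S'=0$, that is, $SAS=A$. Moreover, $T$ anticommutes with $A$, and likewise
with $JA$. So $T$, and therefore $S$, commutes with $J=(JA)A$. Now
\eqref{eq:hopf} becomes
\[
S^2-\alpha S+I=0\quad\text{on }\cQ .
\]
As $\cQ\neq0$ and $S$ has real eigenvalues, $\alpha\geq2$.

If $\alpha=2$, then $S=I$ on $\cQ$, and \eqref{eq:split} gives a real frame with
$N=(u_1+Ju_2)/\sqrt2$.

If $\alpha=2\coth(2r)>2$, then $\cQ=V_{\tanh r}\oplus V_{\coth r}$. Both summands
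are $J$-invariant, and $A$ interchanges them because $SAS=A$. Thus each has real
dimension $m-2$, and $m=2k$ is even. Put $v_1=N$, and let $v_2,\dots,v_k$ be a
unitary basis of $V_{\tanh r}$. The vectors $v_j,Jv_j,Av_j,JAv_j$
($1\leq j\leq k$) are orthonormal, so \eqref{eq:split} gives a real frame with
$v_j=(u_{2j-1}+Ju_{2j})/\sqrt2$. This frame and $r$ determine $N$ and $\Sigma$.

\medskip
In {\bf Case-iii}, fix a point and write $n=m-2$, $V=V_{-1}$ and
$d=\dim V\geq1$. For $X\in V$, \eqref{eq:hopf} reads $(\alpha+2)(SJX-JX)=0$.
Hence $JV\subset V_1$ and $d\leq n$.

Take a unit vector $X\in V$ and an $A$ adapted to it, and put
$a=g(AX,X)\in[0,1]$. Let $\tau$ be the trace of the form $g(A\,\cdot,\cdot)$ on
$V$, and let $P$ be the orthogonal projection onto $\cQ\ominus V$. Since $A$
anticommutes with $J$, it is trace-free on $\cQ$, so the same form has trace
$-\tau$ on $\cQ\ominus V$. For $\lambda=-1$, every coefficient in
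\eqref{eq:cartan} equals $1$. As $JX\perp V$, the formula becomes
\begin{equation}\label{eq:count}
2n-d+2=a\tau+2|PAX|^2+2|PJAX|^2 .
\end{equation}
Computing $\tau$ in an orthonormal basis containing $X$ gives
$a\tau\leq a^2+d-1$. Also $|PAX|^2\leq1-a^2$ and $|PJAX|^2\leq1$. So the right
side of \eqref{eq:count} is at most $d+3$, and $2(n-d)\leq1$. Therefore $d=n$
and $\cQ\ominus V=JV=V_1$.

It follows that $|PJAX|=|(I-P)AX|$, and \eqref{eq:count} reduces to $n=a\tau$.
Since $0\leq a\leq1$ and $\tau\leq n$, we get $\tau=n$. Thus $A=I$ on $V$ and
$A=-I$ on $JV$, which means that
\[
S=-A\quad\text{on }\cQ .
\]
For this $A$, \eqref{eq:split} gives a real frame with $N=(u_1+Ju_2)/\sqrt2$,
and we have the normal form.

\medskip
We have found that $\alpha>0$ in Case-i, and that in Case-ii either $\alpha=2$,
or $\alpha>2$ and $m$ is even. So in the three cases, Examples \ref{ex:1},
\ref{ex:2} and \ref{ex:3}, respectively, contain a hypersurface $M'$ which falls
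under the same case as $M$ and has the same $\alpha$. The same normal form holds
at all points of $M$ and $M'$. Since $G$ is transitive on real frames, both lifts
lie in one $G$-orbit. In Case-ii and Case-iii, $\sigma(\cQ)$ has at most two
elements. By Lemma \ref{lem:cong}, $M$ is holomorphically congruent to an open
part of $M'$. \qed

\subsection{The proof of Theorem \ref{thm:1.2}}\label{sect:5.2}~

By Theorem \ref{thm:1.1}, it is enough to read off $\gamma$ and the
multiplicities from Section \ref{sect:3}. In Example \ref{ex:1}, $\gamma=2$ if
$\alpha=\sqrt2$, and $\gamma=3$ otherwise. In Example \ref{ex:2}, the horosphere
has $\gamma=3$, and the tubes have $\gamma=4$ because
$0<\tanh r<\coth r<2\coth(2r)$. In Example \ref{ex:3}, $\gamma=3$ if
$\alpha\in\{0,1\}$, and $\gamma=4$ otherwise, with the stated
multiplicities. \qed

\begin{remark}
Cases (2) and (3) of \cite[Theorem 1.2]{LTY} correspond to $M_0$ and $M_1$.
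Cases (2), (3) and (4) of \cite[Theorem 1.3]{LTY} correspond to $M_\alpha$ with
$\alpha=2\tanh(2r)\neq1$, $\alpha=2\coth(2r)$ and $\alpha=2$, respectively.
\end{remark}

\end{document}
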